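\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\title{\textsc{Whitney Equisingularity via Lipschitz Triviality in Weighted Homogeneous Families}}
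\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bi-Lipschitz trivial family of weighted homogeneous complex-analytic germs satisfies Whitney's conditions along its parameter space and has constant multiplicity. The dimension, the codimension, and the singular locus are arbitrary. The main step is a rigidity theorem: a weighted homogeneous affine variety which is bi-Lipschitz homeomorphic to a cone, with the origin as vertex, is itself a cone.
\end{abstract}

\section{Introduction}

Let $T$ be a neighborhood of the origin in $\bC^d$, and let $\cX \subseteq \bC^N \times T$ be a closed analytic subset of pure dimension $n+d$ containing $0 \times T$. We regard $\cX$ as a family of reduced germs $(X_t,0) \subseteq (\bC^N,0)$, each with the metric induced by the Euclidean distance. Call the family {\bf bi-Lipschitz trivial} if, after shrinking $T$, there are an open neighborhood $U$ of $0$ in $X_0$, a constant $K$, and a homeomorphism $(x,t) \mapsto (\Phi_t(x),t)$ from $U \times T$ onto an open subset of $\cX$ such that $\Phi_t(0)=0$ and
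\[
K^{-1}|x-y| \le |\Phi_t(x)-\Phi_t(y)| \le K|x-y|.
\]
Only continuity is required in $t$. It is a basic question of equisingularity theory whether this metric condition implies the algebraic ones. Must a bi-Lipschitz trivial family satisfy {\bf Whitney's conditions} along $0 \times T$? Must its multiplicity at least be constant?

There are positive answers in low dimensions. The multiplicity of a surface germ is a bi-Lipschitz invariant \cite{FFS}, and Neumann and Pichon \cite{NP} relate Lipschitz triviality to Zariski equisingularity for normal surfaces in $\bC^3$. In arbitrary dimension, Comte \cite{Com} showed that the multiplicity is preserved if $K$ is close enough to $1$, in terms of the dimension and the multiplicities. However, from dimension three on there are bi-Lipschitz homeomorphic germs with different multiplicities, and they can even be taken homogeneous \cite{BFSV}. Thus no argument that compares two members of the family in isolation can work in general.

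The traditional testing ground for such questions is the weighted homogeneous case. Fix positive integers $w_1,\ldots,w_N$, and let $\bC^*$ act on $\bC^N$ by
\[
c \star x = (c^{w_1}x_1,\ldots,c^{w_N}x_N).
\]
A subset is {\bf weighted homogeneous} if it is invariant under this action, and a {\bf cone} if it is invariant under ordinary multiplication by complex scalars. Brian\c{c}on and Speder \cite{BS} found a weighted homogeneous family which is topologically trivial but fails Whitney's conditions. Outside the hypersurface case, even the multiplicity can jump in such a family (Example \ref{ex:curve}).

We settle both questions for all weighted homogeneous families. A failure of Whitney's conditions shows up in a limit of rescaled fibers, and our first theorem describes the limits which can occur.

\begin{thm} \label{thm:rigid}
Let $Y \subseteq \bC^N$ be a weighted homogeneous algebraic set. Suppose there are a closed set $\Gamma \subseteq \bR^M$, invariant under positive scalars, and a bi-Lipschitz homeomorphism $\Gamma \to Y$ taking $0$ to $0$. Then $Y$ is a cone.
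\end{thm}

By following the specialization of conormal spaces under rescaling, we deduce the main result.

\begin{thm} \label{thm:whitney}
Suppose that $\cX$ is bi-Lipschitz trivial and that every $X_t$ is weighted homogeneous for the fixed weights. Then the pair $(\cX_{\mathrm{reg}} \setminus (0 \times T),\, 0 \times T)$ satisfies Whitney's conditions $(a)$ and $(b)$ near the origin, and $\mult_0 X_t$ is constant for $t$ near $0$.
\end{thm}

The fibers may be reducible or non-normal, their singularities need not be isolated, and they need not be complete intersections. We do not settle the questions for families which are not weighted homogeneous.

The proof of Theorem \ref{thm:rigid} compares the tangent cones of $Y$ at the origin and at infinity. The intersection cohomology of the weighted projectivization of each is distributed among the weights $w_i$. Passing from the origin to infinity can only move this distribution upward. Smith theory shows that the total mass on the multiples of any given prime power does not change, and by unique factorization these two facts force the distributions to agree. The Hodge--Riemann relations then show that $Y$ does not move under scaling.

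Section \ref{sec:prelim} collects the results we quote, and Section \ref{sec:lem} proves three lemmas. Theorems \ref{thm:rigid} and \ref{thm:whitney} are proved in Sections \ref{sec:rigid} and \ref{sec:whitney}. Section \ref{sec:comp} compares the argument with earlier ones, and Section \ref{sec:ex} gives examples.

\section{Preliminaries and References} \label{sec:prelim}

\subsection{Nearby Cycles and Conormal Spaces}

For a pure-dimensional analytic set $Z$, let $\IC_Z$ be the rational {\bf intersection complex}, normalized to equal $\bQ$ on $Z_{\mathrm{reg}}$. Thus $\IC_Z[\dim Z]$ is perverse. Homeomorphisms preserve $\IC_Z$ and the natural morphism $\bQ_Z \to \IC_Z$ \cite{GM}. They also carry irreducible components of analytic sets to irreducible components \cite[Appendix]{GL}.

A constructible complex $F$ on a complex manifold has a {\bf microsupport} $\MS(F)$ and a {\bf characteristic cycle} $\CC(F)$. The latter depends only on the stalkwise Euler characteristic $\chi(F)$. If a shift of $F$ is perverse, then $\CC(F)$ is effective up to an overall sign and has support $\MS(F)$. In particular, $\MS(\IC_Z)$ contains the conormal space of $Z$. We write $\psi$ and $\phi$ for nearby and vanishing cycles; see \cite{KS} for all of these notions.

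\begin{prop} \label{prop:micro}
Let $F$ be a shift of a perverse sheaf on a complex manifold $M$.
\begin{enumerate}[label=(\roman*)]
\item If $g$ is holomorphic, $g(x)=0$, and $d_xg \in \MS(F)$, then $\phi_gF$ is nonzero on every neighborhood of $x$ \cite{Mas00,Mas02}.
\item If a submanifold $M'$ is non-characteristic for $F$, then $\MS(F|_{M'})$ is the whole image of $\MS(F)|_{M'}$ in $T^*M'$ (by the pullback formula of \cite[\S9.4]{KS} and effectivity).
\item Suppose $M=\bC^N \times D$, where $D$ is a disk with coordinate $s$. Then $\CC(\psi_sF)$ is the limit of the cycles $\CC(F|_{\bC^N \times s})$ as $s \to 0$. In particular, $\MS(\psi_sF)$ contains all limits of points of their supports \cite{Sab,Gin}.
\end{enumerate}
\end{prop}

We also use {\bf Lagrangian specialization}: the limit of a one-parameter analytic family of conormal spaces is a union of conormal spaces \cite{LT,Sab}.

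\subsection{Hodge Theory and Group Actions}

We need the following facts from \cite{Sai}; see also \cite{dCM}. Let $Z$ be projective and pure-dimensional. Then $\IH^i(Z)$ is pure of weight $i$, and $\IH^*(Z)$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations for every ample class. The decomposition theorem holds for $\IC_Z$. If $W \subseteq Z$ is closed, then $H^i(W,\IC_Z)$ has weights at most $i$, while $H^i(Z \setminus W,\IC_Z)$ and $H^i_W(Z,\IC_Z)$ have weights at least $i$. Finally, if a complex of mixed Hodge modules on a smooth variety has locally constant cohomology sheaves, then these are variations of mixed Hodge structure.

For a finite-dimensional graded mixed Hodge structure $H$, put
\[
e(H)=\sum_{i,j}(-1)^{i+j}\dim \Gr^W_jH^i.
\]
If each $H^i$ is pure of weight $i$, then $e(H)=\dim H$.

For $G=\bC^*$, we write $H_G^*(\mathrm{pt})=\bQ[u]$. By the {\bf localization theorem} \cite{GKM}, restriction to the fixed locus induces an isomorphism on the equivariant cohomology of an equivariant constructible complex once $u$ is inverted. By {\bf Smith's theorem} \cite[Chapter III]{Bre}, if a finite $p$-group acts semialgebraically on a compact $\bZ/p$-acyclic semialgebraic set, then the fixed set is $\bZ/p$-acyclic. It is therefore also $\bQ$-acyclic. Here ``acyclic'' means having the cohomology of a point.

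\section{Metric and Cohomological Lemmas} \label{sec:lem}

\subsection{Limits of Bi-Lipschitz Maps}

By a {\bf degeneration} we mean a closed analytic set $\cZ \subseteq \bC^N \times D$ of pure dimension $n+1$ which contains $0 \times D$ and whose fibers $Z_s$ have pure dimension $n$. The projection to $D$ is open, so $Z_s \to Z_0$ in the sense of closed sets. We write $B(z,r)$ for the open ball in $\bC^N$.

\begin{lemm} \label{lem:compare}
Let $\cZ$ and $\cZ'$ be degenerations, let $s_j \to 0$ be nonzero, and let $R_j \to \infty$. Suppose that
\[
\theta_j \colon Z_{s_j} \cap B(0,R_j) \to Z'_{s_j}
\]
is a $K$-bi-Lipschitz map fixing $0$ whose image contains $Z'_{s_j} \cap B(0,R_j/K)$. Then there is a $K$-bi-Lipschitz homeomorphism $\theta \colon Z_0 \to Z'_0$ fixing $0$ such that, for every $z \in Z_0$,
\[
H^*(\psi_s\bZ_\cZ)_z \cong H^*(\psi_s\bZ_{\cZ'})_{\theta(z)}, \qquad
H^*(\psi_s\IC_\cZ)_z \cong H^*(\psi_s\IC_{\cZ'})_{\theta(z)}.
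\]
\end{lemm}

\begin{proof}
Pass to a subsequence along which the graphs of the $\theta_j$ converge as closed sets. The limit projects onto both $Z_0$ and $Z'_0$ and satisfies the two Lipschitz inequalities. It is therefore the graph of a $K$-bi-Lipschitz homeomorphism $\theta$.

Fix $z$, and put $U(r)=B(z,r) \cap Z_{s_j}$ and $U'(r)=B(\theta(z),r) \cap Z'_{s_j}$. Let $L=2K$. For fixed $\varepsilon>0$ and large $j$, we have inclusions of open sets
\[
\theta_jU(\varepsilon) \subseteq U'(L\varepsilon) \subseteq \theta_jU(L^2\varepsilon) \subseteq U'(L^3\varepsilon).
\]
If $\varepsilon$ is small and $j$ is large, then $U(\varepsilon)$ and $U(L^2\varepsilon)$ are both Milnor fibers of $s$ at $z$, and the inclusion between them is an isomorphism on integral cohomology and on intersection cohomology. The same holds for $U'(L\varepsilon) \subseteq U'(L^3\varepsilon)$ at $\theta(z)$.

Thus, in either theory, we have three restriction maps whose two consecutive composites are isomorphisms. All three are then isomorphisms. These groups are the stalks in the statement.
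\end{proof}

\begin{defn}
A {\bf quasi-cone} is an algebraic set $Y \ni 0$ together with an action $r \mapsto \delta_r$ of the group $\bR_{>0}$ by homeomorphisms fixing $0$ such that, for some $K$,
\[
K^{-1}r|x-y| \le |\delta_rx-\delta_ry| \le Kr|x-y|.
\]
\end{defn}

The set $Y$ of Theorem \ref{thm:rigid} is a quasi-cone, by transport of the dilations of $\Gamma$. Every nonempty $\delta$-invariant algebraic subset of a quasi-cone is a quasi-cone. This applies to the irreducible components, because $\bR_{>0}$ has no nontrivial finite quotient.

\begin{lemm} \label{lem:acyclic}
Let $Y$ be an irreducible quasi-cone of dimension $n$. Let $\cY \subseteq \bC^N \times \bP^1$ be the closure of $\{(\lambda y,\lambda) : y \in Y,\ \lambda \in \bC^*\}$, with fibers $Y_\lambda$. Then:
\begin{enumerate}[label=(\roman*)]
\item All local Milnor fibers of $\cY \to \bP^1$ are $\bZ$-acyclic.
\item $\IC_\cY$ has no vanishing cycles over $\bP^1$, and it restricts to $\IC_{Y_\lambda}$ on every fiber.
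\end{enumerate}
\end{lemm}

\begin{proof}
The family is a product over $\bC^*$. We treat $\lambda=0$; the argument at $\infty$ is the same with the coordinate $1/\lambda$.

For real $\lambda>0$, the maps $\lambda\delta_{1/\lambda} \colon Y \to Y_\lambda$ are $K$-bi-Lipschitz. Apply Lemma \ref{lem:compare} to the constant family $Y \times D$ and to $\cY$. This proves (i). Since the limiting map $Y \to Y_0$ is a homeomorphism, it also gives
\[
\chi(\psi_\lambda\IC_\cY)=\chi(\IC_{Y_0}).
\]

Consider the perverse sheaf $F=(\psi_\lambda\IC_\cY)[n]$. Near a general point of $Y_0$ the nearby fibers are smooth, so there $F=\bQ[n]$ with trivial monodromy, by (i). Hence the shifted intersection complex of each component of $Y_0$ is a composition factor of $F$. By the displayed equality, the Euler characteristics of the remaining factors sum to zero. Evaluating at a general point of a maximal support shows that there are no remaining factors.

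Thus $F=\IC_{Y_0}[n]$. Its monodromy is the identity, since it is so generically. Now $\IC_\cY[n+1]$ has no nonzero subobject or quotient supported on $Y_0$, so its vanishing cycles are the image of the monodromy minus the identity. They therefore vanish, and $\IC_\cY|_{Y_0}=\psi_\lambda\IC_\cY=\IC_{Y_0}$.
\end{proof}

\subsection{Localization in Weighted Projective Space}

Write $\bC^N=\bigoplus_{a \ge 1}V_a$, where $V_a$ is the subspace of weight $a$. Let $P=(\bC^N \setminus 0)/\star$ be the weighted projective space. For a set $S$ of positive integers, let $P_S \subseteq P$ correspond to $\bigoplus_{a \in S}V_a$.

The group $G=\bC^*$ of \emph{ordinary} scalars acts on $P$, and its fixed locus is the disjoint union of the $P_a$. Fix a common multiple $M$ of the weights, and let $h$ be the $G$-equivariant first Chern class of the ample line bundle $\mathcal{O}(M)$. With a suitable choice of sign for $u$, the class $h$ restricts to $Mu/a$ at each point of $P_a$.

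For an integer $c \ge 2$, define a continuous semialgebraic function $\nu_c \colon P \to [0,\infty]$ by
\[
\nu_c(x)=\Big(\sum_{a<c}|x_a|^{1/a}\Big)\Big/\Big(\sum_{a \ge c}|x_a|^{1/a}\Big),
\]
where $x_a$ is the component of $x$ in $V_a$. It vanishes exactly on $P_{\ge c}$ and is infinite exactly on $P_{<c}$. For real $\lambda \ge 1$ it satisfies
\begin{equation} \label{eq:flow}
\nu_c(\lambda x) \ge \lambda^{\frac{1}{c-1}-\frac1c}\,\nu_c(x).
\end{equation}

\begin{lemm} \label{lem:local}
Let $B \subseteq P$ be closed, pure-dimensional, and $G$-invariant. Put
\[
b_a(B)=\rank_{\bQ[u]}H_G^*(P_a,\IC_B).
\]
\begin{enumerate}[label=(\roman*)]
\item For every $S$, we have $e(H^*(P_S,\IC_B))=\sum_{a \in S}b_a(B)$.
\item The restriction $\IH^*(B) \to H^*(P_{\ge c},\IC_B)$ has rank $\sum_{a \ge c}b_a(B)$.
\item $\IH_G^*(B)$ is free over $\bQ[u]$, and the trace of $h$ on it is $Mu\sum_ab_a(B)/a$.
\end{enumerate}
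\end{lemm}

\begin{proof}
Equivariant cohomology carries a mixed Hodge structure, computed on the projective varieties $(B \times (\bC^k \setminus 0))/G$ for large $k$. For each $j \in \bZ$, consider the finitely generated graded $\bQ[u]$-module
\[
E_j(S)=\bigoplus_i\Gr^W_{i+j}H_G^i(P_S,\IC_B).
\]
The Gysin sequence
\[
\cdots \to H_G^{i-2}(-1) \xrightarrow{u} H_G^i \to H^i \to H_G^{i-1}(-1) \xrightarrow{u} \cdots
\]
gives
\begin{align*}
e(H^*(P_S,\IC_B))
&=\sum_j(-1)^j\big(\dim\operatorname{coker}u|_{E_j(S)}-\dim\ker u|_{E_j(S)}\big)\\
&=\sum_j(-1)^j\rank E_j(S).
\end{align*}
By localization, $\rank E_j(S)=\sum_{a \in S}\rank E_j(\{a\})$. When $S$ contains all the weights, purity gives $E_j(S)=0$ for $j \ne 0$. Hence each $E_j(\{a\})$ with $j \ne 0$ has rank zero, and (i) follows.

For (ii), the case $c=1$ follows from (i), so let $c \ge 2$. By \eqref{eq:flow}, the action of $\bR_{>0}$ identifies $B \cap \{0<\nu_c<\infty\}$ with the product of a level set and an interval, along which $\IC_B$ is constant. Restriction therefore gives an isomorphism
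\[
H^i(B \setminus P_{<c},\IC_B) \cong H^i(P_{\ge c},\IC_B).
\]
The left side has weights at least $i$ and the right side has weights at most $i$, so both are pure. The connecting map to $H^{i+1}_{P_{<c}}(B,\IC_B)$ then vanishes, since its target has weights at least $i+1$. Thus the restriction in (ii) is surjective, and by purity its rank is given by (i).

Finally, purity shows that the connecting maps in the Gysin sequence for $B$ vanish, so $\IH_G^*(B)$ is free. After tensoring with $\bQ(u)$, it splits into summands indexed by the $P_a$. The summand for $P_a$ has dimension $b_a(B)$, and $h-Mu/a$ is nilpotent on it. This proves (iii).
\end{proof}

\section{Proof of the Rigidity Theorem} \label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We prove by induction on the dimension that every weighted homogeneous quasi-cone is a cone. We may assume that $Y$ is irreducible of dimension $n=m+1 \ge 1$.

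Let $\cY$ be as in Lemma \ref{lem:acyclic}, and let $\cB \subseteq P \times \bP^1$ be its weighted projectivization. This is an irreducible projective variety of dimension $m+1$. The projection $\pi \colon \cB \to \bP^1$ is $G$-equivariant. Its fibers satisfy $B_\lambda=\lambda B_1$ for $\lambda \in \bC^*$, while $B_0$ and $B_\infty$ are $G$-invariant. We must show that $B_1$ is $G$-invariant. Put
\[
\Delta_a=b_a(B_0)-b_a(B_\infty).
\]

\medskip\noindent\emph{Step 1: Restriction to fixed subspaces.}
Let $q$ be $1$ or a prime power, and let $V^{(q)}=\bigoplus_{q \mid a}V_a$. We claim that the restriction of $\IC_\cY$ to $V^{(q)} \times \bP^1$ has no vanishing cycles over $\bP^1$. Only $\lambda=0,\infty$ need attention. We check the claim for the other two terms of the triangle
\[
\bQ_\cY \to \IC_\cY \to \cK \xrightarrow{+1}.
\]

The subspace $V^{(q)}$ is the fixed locus of the $q$th roots of unity under the weighted action. This group acts by isometries, so it preserves the closed Milnor fibers of $\cY \to \bP^1$ centered at points of $V^{(q)} \times \bP^1$. These are $\bZ$-acyclic by Lemma \ref{lem:acyclic}. By Smith's theorem, their intersections with $V^{(q)}$ are $\bQ$-acyclic. This proves the claim for $\bQ_\cY$.

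Next let $\cK_Y=\cK|_{Y_1}$, the cone of $\bQ_Y \to \IC_Y$. Let $W_1$ be its closed support. Inductively, let $W_{j+1}$ be the set of points of $W_j$ near which the cohomology sheaves of $\cK_Y|_{W_j}$ are not locally constant. These are closed algebraic sets of strictly decreasing dimensions, all less than $n$. They are defined topologically, so they are invariant under both $\delta$ and the weighted action. By induction they are cones.

It follows that over $\bC^*$ the complex $\cK$ is constructible for the product of $\bC^*$ with a fixed stratification of $\bC^N$. So for $x \in V^{(q)}$ there is an arbitrarily small ball $\Omega$ about $x$, independent of $\lambda \in \bC^*$, for which restriction gives isomorphisms
\[
H^*(\Omega \times \lambda,\cK) \cong H^*((\Omega \cap V^{(q)}) \times \lambda,\cK) \cong H^*(\cK)_{(x,\lambda)}.
\]
Thus $\cK$ and its restriction to $V^{(q)} \times \bP^1$ have the same vanishing cycle stalks at $(x,0)$ and $(x,\infty)$. Those of $\cK$ are zero by Lemma \ref{lem:acyclic}. This proves the claim.

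These statements descend to $\cB$. Indeed, the weighted action gives a finite \'etale map $\bC^* \times \{x_i=1\} \to \{x_i \ne 0\}$, and the corresponding chart of $P$ is a quotient of $\{x_i=1\}$ by a finite group. The intersection complex of a finite quotient is the invariant summand of the direct image of the intersection complex, and finite direct images commute with restrictions and vanishing cycles. We conclude that $\IC_\cB|_{B_\lambda}=\IC_{B_\lambda}$ for every $\lambda$, and that
\[
R\pi_*\big(\IC_\cB|_{P_{q\mathbb{N}} \times \bP^1}\big)
\]
has locally constant, hence constant, cohomology sheaves on $\bP^1$. The identification $\IC_\cB|_{B_\lambda}=\IC_{B_\lambda}$ respects the Hodge module structures, since it does so generically.

\medskip\noindent\emph{Step 2: An identity.}
The constant sheaves just obtained are variations of mixed Hodge structure, so $e$ takes the same value on their stalks at $0$ and $\infty$. By Lemma \ref{lem:local}(i),
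\[
\sum_{q \mid a}\Delta_a=0
\]
for $q=1$ and for every prime power $q$. Since $\log a$ is the sum of $\log p$ over all prime powers $p^r>1$ dividing $a$, we obtain
\begin{equation} \label{eq:log}
\sum_a\Delta_a=0, \qquad \sum_a\Delta_a\log a=0.
\end{equation}

\medskip\noindent\emph{Step 3: An inequality.}
By Step 1 with $q=1$, we may identify all the groups $\IH^*(B_\lambda)$ with a single space $H$. Fix $c \ge 2$, and let $J_\lambda \subseteq H$ be the kernel of restriction to $B_\lambda \cap P_{\ge c}$. By equivariance, $J_\lambda=J_1$ for $\lambda \in \bC^*$. We claim that
\[
J_0 \subseteq J_1 \subseteq J_\infty.
\]

A class in $J_0$ extends over $\pi^{-1}$ of a small disk about $0$. The extension vanishes on a neighborhood of the compact set $B_0 \cap P_{\ge c}$, and this neighborhood contains $B_\lambda \cap P_{\ge c}$ for small $\lambda$. This proves the first inclusion.

For the second, choose $\eta>0$ small, and then a sufficiently small disk $D$ about $\infty$. Since $\IC_\cB$ has no vanishing cycles, both restriction maps
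\[
H^*(B_\infty \cap P_{\ge c},\IC_\cB) \longleftarrow H^*(\{\nu_c<\eta\} \times D,\IC_\cB) \longrightarrow H^*(B_\lambda \cap \{\nu_c<\eta\},\IC_\cB)
\]
are isomorphisms for $\lambda \in D \setminus \{\infty\}$. A class in $J_1$ vanishes on $B_1 \cap \{\nu_c<\eta'\}$ for some $\eta'>0$. By equivariance and \eqref{eq:flow}, it vanishes on $B_\lambda \cap \{\nu_c<\eta\}$ for large real $\lambda$. It therefore lies in $J_\infty$.

Lemma \ref{lem:local}(ii) now gives $N_c:=\sum_{a \ge c}\Delta_a \ge 0$. Summing by parts in \eqref{eq:log}, we find
\[
0=\sum_{c \ge 2}N_c\,\big(\log c-\log(c-1)\big).
\]
Hence $N_c=0$ for all $c \ge 2$. Also $N_1=0$ by \eqref{eq:log}. Thus $\Delta_a=0$ for every $a$.

\medskip\noindent\emph{Step 4: Vanishing of a trace.}
The map $\IH^*(\cB) \to H$ is surjective, by the decomposition theorem and Step 1. The map $\IH_G^*(\cB) \to \IH^*(\cB)$ is surjective by purity, as in the proof of Lemma \ref{lem:local}(iii). Lifting a homogeneous basis of $H$, we get an equivariant isomorphism of $R\pi_*\IC_\cB$ with a sum of shifted constant sheaves.

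In particular, $\IH_G^*(\cB)$ is a free module over $H_G^*(\bP^1)$, and its base changes to the two fixed points are $\IH_G^*(B_0)$ and $\IH_G^*(B_\infty)$. The trace of $h$ on this module is an element of $H_G^2(\bP^1)$. By Lemma \ref{lem:local}(iii) and Step 3, it has the same restriction to $0$ and to $\infty$. It is therefore a multiple of $u$, and its image in $H^2(\bP^1)$ is zero.

Let $f \in H^2(\bP^1)$ be the class of a point. We have shown that $E:=\IH^*(\cB) \otimes \bC$ is a free module over $\bC[f]/(f^2)$ with $E/fE=H \otimes \bC$, and that
\begin{equation} \label{eq:trace}
\Tr_{\bC[f]/(f^2)}(h|_E)=0.
\end{equation}

\medskip\noindent\emph{Step 5: Positivity.}
We now use complex coefficients throughout. For $0 \le k \le m$, let $\Pi^k \subseteq H^k=\IH^k(B_1)$ be the primitive part for $h$, and put $\ell=m-k$. Take $\alpha \in \Pi^k$ and lift it to $\tilde\alpha \in E^k$. Then $h^{\ell+1}\tilde\alpha \in fE$. By hard Lefschetz on $B_1$,
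\[
h^{\ell+1}\tilde\alpha=fh^\ell(\alpha'+h\alpha'')
\]
for unique $\alpha' \in \Pi^k$ and $\alpha'' \in H^{k-2}$. Replacing $\tilde\alpha$ by $\tilde\alpha-f\alpha''$, we obtain the unique lift satisfying
\begin{equation} \label{eq:lift}
h^{\ell+1}\tilde\alpha=fh^\ell A_k\alpha, \qquad A_k\alpha \in \Pi^k.
\end{equation}
Both this lift and the endomorphism $A_k$ of $\Pi^k$ preserve Hodge types.

As $\alpha$ runs over bases of the $\Pi^k$, the elements $h^i\tilde\alpha$ with $0 \le i \le m-k$ form a basis of $E$ over $\bC[f]/(f^2)$. Computing \eqref{eq:trace} in this basis gives
\begin{equation} \label{eq:sum}
\sum_{k=0}^m\Tr A_k=0.
\end{equation}

For rational $\varepsilon>0$, the class $h_\varepsilon=h+\varepsilon f$ is ample on $\cB$. By \eqref{eq:lift},
\[
h_\varepsilon^{\ell+1}\tilde\alpha=fh^\ell\big(A_k+(\ell+1)\varepsilon\big)\alpha, \qquad h_\varepsilon^{\ell+2}\tilde\alpha=0.
\]
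Since $\dim\cB=m+1$, the second equation says that $\tilde\alpha$ is primitive for $h_\varepsilon$. Let $Q$ be the positive definite Hodge--Riemann Hermitian form of $(B_1,h)$ on $\Pi^k$. Multiplying by $f$ in the intersection pairing of $\cB$ gives the intersection pairing of $B_1$. The Hodge--Riemann relations on $\cB$ therefore give
\[
Q\big((A_k+(\ell+1)\varepsilon)\alpha,\alpha\big)>0
\]
for every nonzero $\alpha$ of pure Hodge type. Letting $\varepsilon \to 0$ and summing over an orthonormal basis of such classes, we get $\Tr A_k \ge 0$.

By \eqref{eq:sum}, all these traces vanish. Since $\Pi^0$ is spanned by $1$, we have $A_0=0$, so $h^{m+1}=0$ on $\cB$ by \eqref{eq:lift}. As $h$ is ample on $P$, the image of $\cB$ in $P$ has dimension at most $m$. This image is irreducible, is $G$-invariant, and contains $B_1$, so it equals $B_1$. Hence $Y$ is a cone.
\end{proof}

\section{Proof of the Equisingularity Theorem} \label{sec:whitney}

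\begin{proof}[Proof of Theorem \ref{thm:whitney}]
We may assume that $\Phi_0$ is the identity. The trivialization can be recentered at any nearby parameter, so it suffices to prove Whitney's conditions at the origin.

Every $X_t$ has pure dimension $n$. Near $0$ this follows from the trivialization, and every component passes through $0$ by weighted homogeneity. Write covectors on $\bC^N \times T$ as $(\eta,\tau)$, and let $\Lambda \subseteq \MS(\IC_\cX)$ be the conormal space of $\cX$.

\medskip\noindent\emph{Step 1: The fibers are non-characteristic.}
The trivialization identifies $\IC_\cX$ with the pullback of $\IC_U$ to $U \times T$. So, near the origin, $\IC_\cX$ restricts to $\IC_{X_t}$ on each fiber and has no vanishing cycles for any nonconstant affine function of $t$. By Proposition \ref{prop:micro}(i),
\begin{equation} \label{eq:nonchar}
(x,t;0,\tau) \in \MS(\IC_\cX) \implies \tau=0.
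\end{equation}
By Proposition \ref{prop:micro}(ii), it follows that, near the origin,
\begin{equation} \label{eq:fiber}
(x,t;\eta,\tau) \in \Lambda \implies (x;\eta) \in \MS(\IC_{X_t}).
\end{equation}

\medskip\noindent\emph{Step 2: Rescaled limits are conical.}
Let $t(s)$ be a holomorphic arc in $T$ with $t(0)=0$, and let $k \ge 1$ be an integer. Let $\cZ$ and $\cZ'$ be the degenerations whose fibers for $s \ne 0$ are
\[
Z_s=s^{-k}X_{t(s)}, \qquad Z'_s=s^{-k}X_0.
\]
Put $\beta=\chi(\psi_s\IC_\cZ)$ and $\beta'=\chi(\psi_s\IC_{\cZ'})$.

The set $Z'_0$ is the tangent cone of $X_0$. The function $\beta'$ is invariant under scalars, because $\cZ'$ is invariant under $(y,s) \mapsto (c^{-k}y,cs)$. On the other hand, $Z_0$ and $\beta$ are invariant under the weighted action. Recall that weighted homogeneous closed analytic subsets of $\bC^N$ are algebraic.

Apply Lemma \ref{lem:compare} to the maps $y \mapsto s^{-k}\Phi_{t(s)}(s^ky)$ along a sequence $s \to 0$. We obtain a bi-Lipschitz homeomorphism $\theta \colon Z'_0 \to Z_0$, fixing $0$, with $\beta \circ \theta=\beta'$. The maps $\delta_r(y)=\theta(r\theta^{-1}(y))$ make $Z_0$ a quasi-cone and preserve $\beta$.

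The irreducible components of the closed support of $\beta$ are thus weighted homogeneous and $\delta$-invariant. By Theorem \ref{thm:rigid} they are cones. Subtract from $\beta$ their indicator functions, multiplied by the generic values of $\beta$. The difference has the same invariance properties and a support of smaller dimension. By induction, $\beta$ is an integral combination of indicator functions of cones.

Consequently $\MS(\psi_s\IC_\cZ)$ is a union of conormal spaces of cones. The radial vector field is tangent to a cone, so
\begin{equation} \label{eq:radial}
(v;\eta) \in \MS(\psi_s\IC_\cZ) \implies \eta(v)=0.
\end{equation}

\medskip\noindent\emph{Step 3: Secants within the fibers.}
Suppose that points $(x_j,t_j;\eta_j,\tau_j) \in \Lambda$, with $x_j \ne 0$, converge to $(0,0;\eta_0,\tau_0)$, and that the lines $\bC x_j$ converge to a line $L$. We claim that $\eta_0$ vanishes on $L$.

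Apply curve selection on the blowup of $\Lambda$ along $\{x=0\}$. We obtain a holomorphic arc $(x(s),t(s);\eta(s),\tau(s))$ in $\Lambda$ with the same limits, where
\[
x(s)=s^kv+O(s^{k+1})
\]
for some $k \ge 1$ and some $v$ spanning $L$. Form $\cZ$ from this $t(s)$ and $k$. By \eqref{eq:fiber},
\[
(s^{-k}x(s);\eta(s)) \in \MS(\IC_{Z_s})
\]
for small $s \ne 0$. Proposition \ref{prop:micro}(iii) gives $(v;\eta_0) \in \MS(\psi_s\IC_\cZ)$, and the claim follows from \eqref{eq:radial}.

\medskip\noindent\emph{Step 4: Whitney's conditions.}
Let $\Lambda'$ be the limit as $s \to 0$ of the conormal spaces of $s^{-1}\cX$, where now both $x$ and $t$ are rescaled. It is a union of conormal spaces $T_W^*$. It contains the fiber $\Lambda_0$ of $\Lambda$ over the origin, and every covector occurring in $\Lambda'$ belongs to $\Lambda_0$.

By Step 3, $\eta(x)=0$ on $\Lambda'$. Hence $\sum_ix_i\,\partial/\partial x_i$ is tangent to each $W$, so $W$ is invariant under $(x,t) \mapsto (cx,t)$. It follows that $\Lambda'$ is invariant under
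\[
(x,t;\eta,\tau) \mapsto (cx,t;c^{-1}\eta,\tau).
\]
If $(\eta,\tau) \in \Lambda_0$, then letting $c \to \infty$ gives $(0,\tau) \in \Lambda_0$. So $\tau=0$ by \eqref{eq:nonchar}. This is condition $(a)$.

A secant from $(0,t')$ to $(x,t)$ is the orthogonal sum of $(x,0)$ and $(0,t-t')$. A limiting conormal vector annihilates limiting directions of the first kind by Step 3, and those of the second kind by condition $(a)$. This proves condition $(b)$.

\medskip\noindent\emph{Step 5: The multiplicity.}
By Hironaka's theorem \cite{Hir}, Whitney's conditions imply that the normal cone of $\cX$ along $0 \times T$ has fibers of dimension $n$. Choose a linear map $p \colon \bC^N \to \bC^n$ whose kernel meets the fiber over $t=0$ only at the origin. Then $|x| \le C|p(x)|$ on $\cX$ near the origin, for some $C$. For all small $t$, the local degree of $p$ on each component of $(X_t,0)$ is therefore the multiplicity of that component.

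After shrinking $U$ and $T$, the maps
\[
p \circ \Phi_t \colon (U,U \setminus 0) \to (\bC^n,\bC^n \setminus 0)
\]
are homotopic to one another. Their degree on the fundamental class is $\mult_0X_0$, as one sees at $t=0$. For any $t$, this degree is a signed sum of the multiplicities of the components of $(X_t,0)$. Thus $\mult_0X_0 \le \mult_0X_t$. Exchanging the two fibers gives the reverse inequality.
\end{proof}

\section{Comparison with Earlier Methods} \label{sec:comp}

Passing to limits of rescaled bi-Lipschitz maps is the method by which Sampaio \cite{Sam16} proved the bi-Lipschitz invariance of tangent cones. In \cite{FFS}, tangent cones are used to reduce the invariance of the multiplicity to the invariance of the degree of a cone. This leads to the result for surfaces; for hypersurfaces in $\bC^4$, see \cite{Sam26}. In general the degree is not invariant \cite{BFSV}. What a family adds is an intermediate limit $Y$ which degenerates algebraically to both cones, and our argument takes place on that degeneration.

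For isolated hypersurface singularities, equimultiplicity already follows from constancy of the Milnor number. This is due to Greuel \cite{Gre} and O'Shea \cite{OSh} in the weighted homogeneous case, and to Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP} in general. That hypothesis does not imply Whitney's conditions \cite{BS}.

The surjectivity in Lemma \ref{lem:local}(ii) is a form of Kirwan's theorem on intersection cohomology under torus actions \cite{Kir}. The specialization $\Lambda'$ in Section \ref{sec:whitney} is the one studied by L\^e and Teissier \cite{LT}.

Apart from ensuring that the limits are algebraic, weighted homogeneity enters Section \ref{sec:whitney} only through Theorem \ref{thm:rigid}. We do not know whether that theorem holds for arbitrary algebraic sets.

\section{Examples} \label{sec:ex}

The first example shows that topological triviality cannot replace the metric hypothesis.

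\begin{examp} \label{ex:curve}
Let $X_t \subseteq \bC^3$ be the image of $z \mapsto (tz,z^2,z^3)$, with weights $(1,2,3)$. The parametrization is a topological trivialization. The multiplicity is $2$ at $t=0$ and $1$ otherwise. The fibers $t^{-2}X_t$ all equal the twisted cubic $\{(z,z^2,z^3)\}$, which is not a cone.
\end{examp}

The second applies the theorem with no control on the singular locus.

\begin{examp}
The family $F=z^5+tzy^6+y^7x+x^{15}$ fails Whitney's condition $(b)$ along the $t$-axis \cite{BS}. Let $g(v_1,\ldots,v_r)$ be any weighted homogeneous polynomial of order at least two. After rescaling the weights, $F+g$ is weighted homogeneous. At points with $v=0$ its differential is that of $F$, so the same sequences violate condition $(b)$. By Theorem \ref{thm:whitney}, the family $\{F+g=0\}$ is not bi-Lipschitz trivial.
\end{examp}

The last shows why Section \ref{sec:rigid} needs Smith theory, although its other ingredients use only rational coefficients.

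\begin{examp}
Let $Y=\{z=x_1^2+x_2^2+x_3^2\} \subseteq \bC^4$, with weights $(1,1,1,2)$. Then $B_\lambda \cong \bP^2$ for $\lambda \ne 0$, while $B_0 \cong \bP(1,1,4)$. The Milnor fiber of $\cB \to \bP^1$ at the singular point of $B_0$ has the homotopy type of $\bR\bP^2$. So this family has no rational vanishing cycles, although $Y$ is not a cone.

Here $(b_1,b_2)$ is $(3,0)$ for $B_\infty$ and $(2,1)$ for $B_0$. The inequalities $N_c \ge 0$ hold, but the identity \eqref{eq:log} fails. Indeed, the fixed locus of $-1$ in $Y_\lambda$ is a point for $\lambda \ne 0$ and a line for $\lambda=0$.
\end{examp}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{BFSV20}

\bibitem[BFSV20]{BFSV} L.~Birbrair, A.~Fernandes, J.~E.~Sampaio, and M.~Verbitsky, \emph{Multiplicity of singularities is not a bi-Lipschitz invariant}, Math. Ann. 377 (2020).

\bibitem[Bre72]{Bre} G.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

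\bibitem[BS75]{BS} J.~Brian\c{c}on and J.-P.~Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris 280 (1975).

\bibitem[Com98]{Com} G.~Comte, \emph{Multiplicity of complex analytic sets and bilipschitz maps}, in Real Analytic and Algebraic Singularities, Pitman Res. Notes Math. Ser. 381, 1998.

\bibitem[dCM05]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[FFS18]{FFS} J.~Fern\'andez de Bobadilla, A.~Fernandes, and J.~E.~Sampaio, \emph{Multiplicity and degree as bi-Lipschitz invariants for complex sets}, J. Topol. 11 (2018).

\bibitem[FP24]{FP} J.~Fern\'andez de Bobadilla and T.~Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. 200 (2024).

\bibitem[Gin86]{Gin} V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).

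\bibitem[GKM98]{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).

\bibitem[GL83]{GL} Y.-N.~Gau and J.~Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. 73 (1983).

\bibitem[GM83]{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem[Gre86]{Gre} G.-M.~Greuel, \emph{Constant Milnor number implies constant multiplicity for quasihomogeneous singularities}, Manuscripta Math. 56 (1986).

\bibitem[Hir69]{Hir} H.~Hironaka, \emph{Normal cones in analytic Whitney stratifications}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Kir88]{Kir} F.~Kirwan, \emph{Intersection homology and torus actions}, J. Amer. Math. Soc. 1 (1988).

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

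\bibitem[LT88]{LT} L\^e D.~T. and B.~Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. 63 (1988).

\bibitem[Mas00]{Mas00} D.~Massey, \emph{Critical points of functions on singular spaces}, Topology Appl. 103 (2000).

\bibitem[Mas02]{Mas02} D.~Massey, \emph{Perverse cohomology and the vanishing index theorem}, Topology Appl. 125 (2002).

\bibitem[NP12]{NP} W.~Neumann and A.~Pichon, \emph{Lipschitz geometry of complex surfaces: analytic invariants and equisingularity}, arXiv:1211.4897.

\bibitem[OSh87]{OSh} D.~O'Shea, \emph{Topologically trivial deformations of isolated quasihomogeneous hypersurface singularities are equimultiple}, Proc. Amer. Math. Soc. 101 (1987).

\bibitem[Sab85]{Sab} C.~Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985).

\bibitem[Sai90]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

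\bibitem[Sam16]{Sam16} J.~E.~Sampaio, \emph{Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. 22 (2016).

\bibitem[Sam26]{Sam26} J.~E.~Sampaio, \emph{The metric Zariski multiplicity conjecture in dimension 4}, arXiv:2610.41954.

\end{thebibliography}
\end{document}
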